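\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Extending a flame edge by edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A rooted digraph is a flame if the ingoing edges of each vertex can be covered by edge-disjoint paths from the root. Jank\'o and Jo\'o proved that every flame can be built from the empty set by adding single edges, with a flame at every stage. We study constructions that start from an arbitrary flame. We prove that if all local edge-connectivities from the root of a digraph are countable, then each of its flames can be extended in this way to a large flame, that is, to one containing an Erd\H{o}s--Menger path system for every vertex. For these digraphs, and in particular for all countable ones, this establishes a stronger form of a conjecture of Jo\'o and Tao. We also show that a prescribed larger flame cannot always be reached, although it can be, in every cardinality, if the starting flame has finite in-degrees.
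\end{abstract}
\maketitle

\section{Introduction}

Let $D=(V,E)$ be a possibly infinite digraph with a root $r$ that no edge enters. A set $F\subseteq E$ is a \emph{flame} if, for each $v\neq r$, the edges of $F$ entering $v$ are covered by edge-disjoint $rv$-paths in $F$. A set $L\subseteq E$ is \emph{large at $v$} if it contains edge-disjoint $rv$-paths from each of which one can choose an edge so that the chosen edges separate $v$ from $r$ in $D$. It is \emph{large} if it is large at every $v\neq r$. For finite $D$ this just means that $L$ preserves the local edge-connectivities $\lambda_D(r,v)$. For infinite $D$ it is the structural form of that property suggested by the infinite Menger theorem of Aharoni and Berger \cite{AB}.

Lov\'asz \cite{Lov} proved that every finite rooted digraph has a large flame. Jo\'o \cite{JooGreedoid} showed that the flames of a finite rooted digraph form a greedoid, so a large flame can be reached from any flame by adding one edge at a time. For flames $F\subseteq L$, let us call a well-order of $L\setminus F$ a \emph{construction of $L$ from $F$} if the union of $F$ with each initial segment is a flame. Jank\'o and Jo\'o settled the infinite case when $F=\emptyset$.

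\begin{theorem}[{\cite[Theorem 1.2]{JJ}}]\label{thm: JJ}
Every flame $L$ has a construction from $\emptyset$ of order type $|L|$.
\end{theorem}

For an arbitrary starting flame, even the existence of a large flame containing it is a conjecture.

\begin{conjecture}[{Jo\'o and Tao \cite[Conjecture 3.1]{JT}}]\label{conj}
Every flame of a rooted digraph is contained in a large flame.
\end{conjecture}

\noindent Jo\'o and Tao proved this for acyclic digraphs without backward-infinite paths. The analogue for internally vertex-disjoint paths was proved for countable digraphs by Erde, Gollin and Jo\'o \cite{EGJ}; see also \cite{JooVertex,GJ}. Our main result gives the extension together with a construction of it.

\begin{theorem}\label{thm: main}
Let $D=(V,E)$ be a rooted digraph with $\lambda_D(r,v)\leq\aleph_0$ for every $v\neq r$, and let $F\subseteq E$ be any flame. Then there is a large flame $L\supseteq F$ that has a construction from $F$ of order type at most $\max\{|V|,\omega\}$.
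\end{theorem}

In particular, Conjecture~\ref{conj} holds for all countable digraphs, and there the new edges can be added in a sequence of length at most $\omega$. Together with Theorem~\ref{thm: JJ}, we obtain a well-order of $L$ whose initial segments are flames, one of them being $F$. We do not settle Conjecture~\ref{conj} for digraphs with uncountable connectivities.

One might hope that every flame containing $F$ can be constructed from $F$. This is true under a finiteness condition on $F$, which gives a second extension of Theorem~\ref{thm: JJ}, but it is false in general.

\begin{theorem}\label{thm: target}
Let $F\subseteq L$ be flames of any cardinality. If all in-degrees of $F$ are finite, then $L$ has a construction from $F$ of order type $|L\setminus F|$. On the other hand, there are countable acyclic flames $F\subsetneq L$ such that $F\cup\{e\}$ is not a flame for any $e\in L\setminus F$.
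\end{theorem}

The difficulty in Theorem~\ref{thm: main} is that the union of an increasing sequence of flames need not be a flame. In the vertex version one can fix the entire path system of a vertex in a single step, since it uses at most one ingoing edge of any other vertex. An edge-disjoint system may use infinitely many. We therefore fix only one path at a time, as in Aharoni's proof of the countable Menger theorem \cite{Aharoni}, and delete only finitely many edges in each step. The paths are chosen so that they remain compatible with $F$ and the deletions harm no other vertex.

Section~\ref{sec: notation} fixes the terminology, and Section~\ref{sec: prep} contains the lemmas. Theorems~\ref{thm: main} and~\ref{thm: target} are proved in Sections~\ref{sec: main} and~\ref{sec: target}.

\section{Notation and terminology}\label{sec: notation}

We allow parallel edges but not loops, and we identify edge sets with spanning subdigraphs. We write $X+x$ and $X-x$ for $X\cup\{x\}$ and $X\setminus\{x\}$. The set of edges of $G$ entering a vertex set $X$ is $\delta_G(X)$, or $\delta(X)$ if $G$ is clear. When a vertex set is contracted, loops and edges entering the root are deleted. The outgoing edges of the root are called \emph{sources}.

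A \emph{trail} is a finite directed walk without repeated edges. For $Y\subseteq V-r$, a \emph{linkage to $Y$} is a set of edge-disjoint trails, each of which starts at $r$ and ends at its first vertex in $Y$. If $I\subseteq\delta(Y)$ is the set of their last edges, then it is a \emph{linkage of $I$}, and $I$ is \emph{linkable}. The trails can always be shortened to paths with the same last edges. A linkage of $\delta(Y)$ is a \emph{filling} of $Y$, and $Y$ is \emph{fillable} if it has one. A \emph{transversal} of a linkage consists of exactly one edge from each trail. A set $X\subseteq V-r$ containing $v$ is \emph{$v$-linked} if there are edge-disjoint paths to $v$, one starting with each edge of $\delta(X)$.

We use two operations on a linkage $\mathcal Q$ to $Y$.
\begin{itemize}[leftmargin=2em]
\item \emph{Splicing.} Let $\mathcal P$ be a filling of some $X\supseteq Y$. In each trail of $\mathcal Q$, replace the part up to its last edge in $\delta(X)$ by the trail of $\mathcal P$ ending with that edge. The result is a linkage with the same last edges. It uses only sources used by $\mathcal P$, and it avoids the remaining trails of $\mathcal P$.
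\item \emph{Shifting.} Suppose that infinitely many trails pass through $w\notin Y+r$, and let $S\subseteq\delta(w)$ be finite. Cut $\aleph_0$ of them, including those meeting $S$, at their last visit to $w$, and redistribute the initial parts that avoid $S$. This gives a linkage with the same last edges that avoids $S$ and leaves an $rw$-trail unused. Finitely many prescribed trails avoiding $S$ can be left unchanged.
\end{itemize}

Let $F$ be a flame. An \emph{$F$-linkage} (\emph{$F$-filling}) is a linkage (filling) with only finitely many edges outside $F$. A set $G\supseteq F$ is an \emph{$F$-quasi-flame} if $\delta_F(v)\cup J$ has an $F$-linkage in $G$ for every $v\ne r$ and every finite $J\subseteq\delta_G(v)$. This is an edge version of a notion from \cite{EGJ}, with the added restriction to $F$-linkages.

A \emph{web} is a rooted digraph $G$ with a \emph{target} $u\neq r$ that has no outgoing edges. A \emph{hindrance} is a set $Y\ni u$ together with a filling of $Y$ that misses some source. A web without a hindrance is \emph{unhindered}. A set $I\subseteq\delta(u)$ is \emph{extendable} if $I\cup J$ is linkable for every finite $J\subseteq\delta(u)$. An edge $e\in\delta(u)$ is a \emph{coloop} if it enters a fillable set. By splicing, adding a coloop to a linkable subset of $\delta(u)$ keeps it linkable.

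Let $\mathcal A$ be a finite set of edge-disjoint trails in a web $G$, all ending at $u$. The web $G/\mathcal A$ is obtained by replacing each of them with a single edge from its first vertex to $u$. The new edge keeps the name of the last edge of the trail, so $\delta(u)$ is unchanged. The sources of $G/\mathcal A$ correspond bijectively to those of $G$. We write $G/P$ for $G/\{P\}$.

\section{Preparations}\label{sec: prep}

We begin with known tools. The \emph{residual digraph} of a linkage is obtained by reversing its edges. The following is the usual augmenting path lemma; compare \cite[Lemma 3.6]{JJ}.

\begin{lemma}\label{lem: aug}
Let $\mathcal P$ be a linkage to $Y$. If the residual digraph has a path from $r$ to $Y$, then $\mathcal P$ can be \emph{augmented}: changing finitely many trails gives a linkage that uses the same sources and last edges, and one more of each. Otherwise, the set $X\supseteq Y$ of vertices that are unreachable from $r$ in the residual digraph is such that $\delta(X)$ is a transversal of $\mathcal P$.
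\end{lemma}

\noindent In the second case we call $X$ the \emph{unreachable set} of $\mathcal P$. The initial segments of $\mathcal P$ fill it.

\begin{lemma}[{\cite[Lemmas 3.1 and 3.10]{JJ}}]\label{lem: JJ}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Any intersection of fillable sets is fillable. Hence every subset of $V-r$ has a smallest fillable superset.
\item Let $e\in\delta_G(v)$ be such that $\delta_G(v)-e$ is linkable but $\delta_G(v)$ is not. Then there is a set $Y\subseteq V-r$, containing both ends of $e$, such that $\delta_G(Y)$ is a transversal of every linkage of $\delta_G(v)-e$ that consists of paths.
\end{enumerate}
\end{lemma}

\begin{lemma}[{\cite[Corollary 2.5 and Lemma 2.9]{JT}}]\label{lem: JT}
Let $L\subseteq G$. For each $v\neq r$ there is a largest $v$-linked set $B_v$ in $L$, and $B_w\subseteq B_v$ whenever $w\in B_v$. The set $L$ is large in $G$ if and only if, for every $v$, the tails of the edges in $\delta_G(v)\setminus L$ lie in $B_v$.
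\end{lemma}

\noindent In particular, if $L$ is large in $G$, then no edge of $G\setminus L$ enters any $B_v$.

The next lemma is a variant of \cite[Lemma 4.2]{JJ}. It provides the single-edge steps in both of our theorems.

\begin{lemma}\label{lem: add}
Let $F$ be a flame, let $e\notin F$ have head $v$, and let $\mathcal P$ be an $F$-linkage of $\delta_F(v)+e$. Then there are edges $e_1,\dots,e_n=e$ of $\mathcal P$ such that $F\cup\{e_1,\dots,e_i\}$ is a flame for every $i\le n$.
\end{lemma}

\begin{proof}
We use induction on the number of edges of $\mathcal P$ outside $F$, and we may assume that $F+e$ is not a flame. Let $\mathcal P_0$ consist of the trails of $\mathcal P$ that lie in $F+e$, and let $k:=|\mathcal P\setminus\mathcal P_0|$. Augment $\mathcal P_0$ in $F+e$ as long as possible. This stops after $m<k$ steps. Let $Y$ be the final unreachable set.

Each augmentation lowers the number of residual edges entering $Y$ by one, so initially there were exactly $m$ of them. Hence one of the $k$ trails of $\mathcal P\setminus\mathcal P_0$ enters $Y$ by an edge $g\notin F+e$. As the tail of $g$ is reachable, $Y$ is fillable in $F+e+g$, and therefore in $F+g$. Splicing at the head of $g$ shows that $F+g$ is a flame. This head is not $v$, so the induction hypothesis applies to $F+g$.
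\end{proof}

By Zorn's lemma, every flame $F$ lies in a maximal $F$-quasi-flame. As in \cite{JooVertex,EGJ}, it is enough to work inside such a subdigraph.

\begin{lemma}\label{lem: transitive}
Let $Z\subseteq E$ be a maximal $F$-quasi-flame. If $F\subseteq L\subseteq Z$ and $L$ is large in $Z$, then $L$ is large in $D$.
\end{lemma}

\begin{proof}
Let $e\in E\setminus Z$ have head $v$, and let $B$ be the largest $v$-linked set in $L$. By Lemma~\ref{lem: JT} it suffices to show that $B$ contains the tail of $e$. By the maximality of $Z$, some $I\subseteq\delta_Z(v)$ has an $F$-linkage $\mathcal P$ in $Z$ while $I+e$ has none in $Z+e$. Let $Y$ be the unreachable set of $\mathcal P$ in $Z\setminus(\delta_Z(v)\setminus I)$. It contains both ends of $e$.

Contract $B$ to $v$ and $V\setminus(Y\cup B)$ to $r$. In $Z$ there is now a linkage to $v$ using all sources: a source entering $B$ is a trail by itself, and from any other source we follow $\mathcal P$ until it enters $B$. Since $\delta_Z(B)\subseteq L$, only finitely many of these trails, say $n$, are not in $L$. Remove them, and augment in $L$ as long as possible.

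If some source in $L$ remains unused, then fewer than $n$ augmentations took place, so some edge of $\delta_L(B)$ remains unused too. Its tail belongs to the unreachable set, which thus yields a $v$-linked set properly containing $B$. This is impossible. So all sources in $L$ are used, which means that $Y\cup B$ is $v$-linked in $L$. Hence $Y\subseteq B$.
\end{proof}

We continue with an exchange property of linkable sets and two consequences. Throughout this section, $u$ denotes the target of a web.

\begin{lemma}\label{lem: exchange}
Let $I_1,I_2\subseteq\delta(u)$ be linkable in a web, with $|I_1\setminus I_2|=n<\omega$. Then some linkable set contains $I_1$ and all but at most $n$ edges of $I_2$.
\end{lemma}

\begin{proof}
It suffices to add one edge $e\in I_1\setminus I_2$ to $I_2$ while losing at most one edge, which lies outside $I_1$. Take a linkage $\mathcal Q$ of $I_2$. Let $R$ be the set of vertices from which the tail of $e$ can be reached in the residual digraph without visiting $u$. If $r\in R$, then $I_2+e$ is linkable. If $R$ contains the tail of some $e'\in I_2\setminus I_1$, then switching along a residual path gives a linkage of $I_2-e'+e$.

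Suppose that neither happens. Every edge entering $R$ lies on $\mathcal Q$, and a trail of $\mathcal Q$ that enters $R$ stays there until its last edge, which belongs to $I_1$. Thus the initial segments of these trails fill $R$. From a linkage of $I_1$, take the trails whose last edge has its tail in $R$, and attach their terminal segments, from their last edge in $\delta(R)$ onwards, to this filling. Together with the trails of $\mathcal Q$ that avoid $R$, they cover $I_2+e$.
\end{proof}

\begin{corollary}\label{cor: loss}
Let $I$ be extendable in a web $G$, and let $P$ be an $ru$-trail such that $I$ is linkable in $G/P$. Then there is a finite $S\subseteq\delta(u)\setminus I$ such that $I$ is extendable in $(G/P)\setminus S$, and no $g\in S$ is a coloop of $(G/P)\setminus S'$ for any $S'\subseteq S-g$.
\end{corollary}

\begin{proof}
Let $B\subseteq\delta(u)\setminus I$ be maximal such that $I\cup J$ is linkable in $G/P$ for every finite $J\subseteq B$, and put $S:=\delta(u)\setminus(I\cup B)$. For each $g\in S$ there is a finite $J\subseteq B$ such that $(I\cup J)+g$ is not linkable in $G/P$. This gives the assertion about coloops.

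Suppose that $S_0\subseteq S$ has $|P|+1$ elements, and choose one $J$ that works for all of them. Take a linkage of $I\cup J\cup S_0$ in $G$, and discard the at most $|P|$ trails that share an edge with $P$. Apply Lemma~\ref{lem: exchange} in $G/P$ to $I\cup J$ and the set of remaining last edges. We obtain a linkable set containing $I\cup J$ and an edge of $S_0$, a contradiction.
\end{proof}

\begin{corollary}\label{cor: supply}
Let $G$ be a countable rooted digraph, and let $\{w\}\subsetneq Y\subseteq V-r$. Suppose that for every $k<\omega$ some linkage to $Y$ covers $I:=\delta(Y)\setminus\delta(w)$ and at least $k$ edges of $\delta(w)$. Then $Y-w$ has a filling that misses a source.
\end{corollary}

\begin{proof}
Form a web by contracting $Y-w$ to $u$, deleting the outgoing edges of $u$, and replacing the edges from $w$ to $u$ with a set $N$ of $\aleph_0$ parallel edges. Then $\delta(u)=I\cup N$, and $I$ is extendable.

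Go through the edges $e\in\delta(u)$ in a sequence of type $\omega$. Each time, take a linkage of $I+e$ in the current web $H$, and pass to $H/P$, where $P$ is the trail ending with $e$. By Corollary~\ref{cor: loss}, $I$ is extendable in $H/P$ after deleting finitely many edges of $N$ that still start at $w$. Infinitely many edges parallel to these remain, so $I$ is extendable in $H/P$ itself. The chosen trails form a linkage of $I\cup N$. Keep as many of the trails ending in $N$ as $G$ has edges from $w$ to $Y-w$, omitting at least one.
\end{proof}

The following lemma tells us which edges can be deleted from a quasi-flame. A related statement for the vertex version is \cite[Lemma 4.10]{EGJ}.

\begin{lemma}\label{lem: harmless}
Let $G$ be a countable $F$-quasi-flame, and let $g\in G\setminus F$ enter no fillable set of $G$. Then $G-g$ is an $F$-quasi-flame.
\end{lemma}

\begin{proof}
Suppose that $I=\delta_F(v)\cup J$, with $J\subseteq\delta_{G-g}(v)$ finite, has no $F$-linkage in $G-g$. Then the head of $g$ is not $v$. Put $H:=G\setminus(\delta_G(v)\setminus I)$. Let $\mathcal Y$ be the family of those sets $Y\ni v$ that are entered by $g$ and have an $F$-filling in $H$. It is closed under finite intersections, by Lemma~\ref{lem: JJ}(a) applied to the union of two fillings.

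Let $Y\in\mathcal Y\cup\{V-r\}$, let $\mathcal P$ be an $F$-linkage of $I$, and let $\mathcal P'$ consist of the terminal segments of its trails from their last edges in $\delta_H(Y)$. We claim that
\begin{equation}\tag{$*$}
\text{some $Y'\in\mathcal Y$ contains no head of an edge of $\delta_H(Y)$ unused by $\mathcal P'$.}
\end{equation}
Contract $V\setminus Y$ to $r$. Some $P\in\mathcal P'$ contains $g$, and $\mathcal P'-P$ cannot be augmented in $H-g$. Indeed, if either statement failed, splicing would give an $F$-linkage of $I$ in $G-g$. Let $Y'$ be the unreachable set of $\mathcal P'-P$ in $H-g$. The trail $P$ can enter $Y'$ only by $g$. Hence the initial segments of $\mathcal P'$, preceded by an $F$-filling of $Y$, show that $Y'\in\mathcal Y$. The heads of unused sources are reachable, so $(*)$ holds.

In particular $\mathcal Y\neq\emptyset$, and $g$ enters $X:=\bigcap\mathcal Y$. Any two edges of $\delta_H(X)$ enter a common $Y\in\mathcal Y$, and by $(*)$ both are first edges of trails in the corresponding $\mathcal P'$. Therefore $\delta_H(X)$ is a transversal of every $F$-linkage of $I$.

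Let $N:=\delta_G(X)\setminus H\subseteq\delta_G(v)$. For finite $N'\subseteq N$, take an $F$-linkage of $I\cup N'$ in $G$. Its trails ending in $I$ use all of $\delta_H(X)$, so the other trails enter $X$ only with their last edges. Thus $\delta_H(X)\cup N'$ has a linkage to $X$. If $N$ is finite, then $X$ is fillable in $G$. If $N$ is infinite, then $X-v$ is fillable by Corollary~\ref{cor: supply}. Both sets are entered by $g$, a contradiction.
\end{proof}

We shall maintain two properties of webs. Each of them can be protected against finite deletions at a vertex by reserving finitely many edges.

\begin{lemma}\label{lem: keep extendable}
Let $I$ be extendable in a web $G$, and let $w\notin\{r,u\}$. Then there is a finite $K\subseteq\delta(w)$ such that $I$ is extendable in $G\setminus S$ for every finite $S\subseteq\delta(w)\setminus K$.
\end{lemma}

\begin{proof}
Add auxiliary parallel edges $h_1,h_2,\dots$ from $w$ to $u$. For finite $J\subseteq\delta_G(u)$, let $k(J)$ be the supremum of those $k$ for which $I\cup J\cup\{h_1,\dots,h_k\}$ is linkable. If $k(J)$ is always infinite, then $K=\emptyset$ works. To see this, take a linkage with $|S|$ auxiliary trails, and use those avoiding $S$ as new initial parts for the other trails that meet $S$.

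Otherwise choose $J_0$ minimising $k:=k(J_0)$, and put $I_0:=I\cup J_0\cup\{h_1,\dots,h_k\}$. Let $Y\ni u,w$ be given by Lemma~\ref{lem: JJ}(b) for $h_{k+1}$, with the ingoing edges of $u$ restricted to $I_0+h_{k+1}$. Fix a linkage $\mathcal P$ of $I_0$ consisting of paths, and let $K$ be the set of its edges entering $w$. Then $K$ is finite, since otherwise shifting would give a linkage of $I_0+h_{k+1}$.

For finite $J\supseteq J_0$ we have $k(J)=k$, so $I_0\cup J$ has a linkage consisting of paths. Those ending in $I_0$ enter $Y$ exactly once, and by the same edges as $\mathcal P$. The others therefore avoid $Y-u$. Replacing the parts inside $Y$ with those of $\mathcal P$ gives a linkage that uses no edge of $\delta(w)\setminus K$.
\end{proof}

\begin{lemma}\label{lem: keep unhindered}
Let $G$ be a countable unhindered web, and let $w\notin\{r,u\}$. Then there is a finite $K\subseteq\delta(w)$ such that $G\setminus S$ is unhindered for every $S\subseteq\delta(w)\setminus K$.
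\end{lemma}

\begin{proof}
Let $Y$ be the smallest set containing $u$ and $w$ that is fillable in $G\setminus\delta(w)$, and put $I:=\delta_G(Y)\setminus\delta(w)$. Consider the sets $K\subseteq\delta_G(Y)\cap\delta(w)$ for which $I\cup K$ has a linkage to $Y$. As $G$ is unhindered, Corollary~\ref{cor: supply} shows that their sizes have a finite bound. Choose a largest $K$, with linkage $\mathcal P$.

Suppose that $(Y',\mathcal P')$ is a hindrance of $G\setminus S$. Then $w\in Y'$, as otherwise it is a hindrance of $G$. So $Y'$ is fillable in $G\setminus\delta(w)$, whence $Y\subseteq Y'$. Splicing $\mathcal P$ with $\mathcal P'$ gives a linkage of $I\cup K$ that misses a source. By the choice of $K$, it cannot be augmented in $G$. Its unreachable set yields a hindrance of $G$, a contradiction.
\end{proof}

It remains to choose the trails that we are going to fix.

\begin{lemma}\label{lem: count}
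Let $G$ be a web.
\begin{enumerate}[label=(\alph*)]
\item If $G/\mathcal A$ is unhindered, then so is $G$, and every fillable set of $G$ containing $u$ is fillable in $G/\mathcal A$.
\item If $G$ is unhindered and $e\in\delta(u)$ is not a coloop, then $G-e$ is unhindered, and so is $G/ge$ for every two-edge trail $ge$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a linkage to $Y\ni u$ in an unhindered web misses exactly $n<\omega$ edges of $\delta(Y)$. Once it has been augmented as long as possible, it fills its unreachable set and so misses no source. Hence
\begin{equation}\tag{$\dagger$}
\text{it misses at most $n$ sources, and if it misses $n$, then $Y$ is fillable.}
\end{equation}

(a) Take a filling of $Y\ni u$ in $G$ that misses $j$ sources, and discard the $m<\omega$ trails that share an edge with $\mathcal A$. In $G/\mathcal A$ the remaining trails miss $j+m$ sources. They miss at most $m$ edges entering $Y$, because a new edge that enters $Y$ replaces a trail containing an edge of $\delta_G(Y)$. By $(\dagger)$, we have $j=0$ and $Y$ is fillable in $G/\mathcal A$.

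(b) Let $(Y,\mathcal P)$ be a hindrance of $G-e$ or of $G/ge$. If $\mathcal P$ uses the new edge of $G/ge$, replace that edge with $g$ or with $ge$, according as the tail of $e$ in $G$ is in $Y$ or not. In all cases we obtain a linkage to $Y$ in $G$ that misses a source and covers $\delta_G(Y)-e$. By $(\dagger)$, the edge $e$ enters $Y$ and $Y$ is fillable. So $e$ is a coloop, a contradiction.
\end{proof}

The next theorem is the result of Aharoni and Berger on safely linking one point, applied to the line digraph.

\begin{theorem}[{\cite[Theorem 6.1]{AB}}]\label{thm: safe}
For every source $f$ of an unhindered web $G$ there is an $ru$-trail $P$ starting with $f$ such that $G/P$ is unhindered.
\end{theorem}

We need a version in which a given set of last edges stays linkable.

\begin{lemma}\label{lem: select}
Let $G$ be an unhindered web, let $I\subseteq\delta(u)$ be linkable, and let $f$ be a source or an element of $I$. Then there is an $ru$-trail $P$ containing $f$ such that $G/P$ is unhindered and $I$ is linkable in $G/P$.
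\end{lemma}

\begin{proof}
Suppose first that $f\in I$. Consider the trails $Q$ ending with $f$ for which $H:=G/Q$ is unhindered and has a linkage $\mathcal W$ of $I$. The one-edge trail $f$ is an example. Choose $Q$ and $\mathcal W$ so that the trail of $\mathcal W$ ending with $f$ is as short as possible. Then $f$ is a coloop of $H$, since otherwise Lemma~\ref{lem: count}(b) would allow us to shorten this trail. Let $Y$ be a set entered by $f$ that has a filling in $H$, and let $R$ be the trail of this filling that ends with $f$. By splicing, $I$ is linkable in $H/R$.

Suppose that $(Y',\mathcal P')$ is a hindrance of $H/R$. The set $Y$ is fillable in $H/R$, so Lemma~\ref{lem: JJ}(a) and splicing with $\mathcal P'$ give a filling of $Y\cap Y'$ that misses a source. Since $R$ meets $Y$ only at its end, restoring $R$ turns this into a hindrance of $H$, a contradiction. Thus the trail of $G$ corresponding to $R$ is as required.

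Now let $f$ be a source. Consider the triples $(H,R,\mathcal W)$ in which $H$ is of the form $G/\mathcal A$, $\mathcal W$ is a linkage of $I$ in $H$, and $R$ is an $ru$-trail of $H$, starting with the source corresponding to $f$, such that $H/R$ is unhindered. There is such a triple by Theorem~\ref{thm: safe}. Let $\mathcal W_R$ be the finite set of trails in $\mathcal W$ that share an edge with $R$. Choose a triple that minimises the length of $R$ and, subject to this, the total length of $\mathcal W_R$.

We claim that the last edge $e$ of every $Q\in\mathcal W_R$ is a coloop of $H/R$. Suppose not. Edges from $r$ to $u$ are coloops, so $e\notin R$, and $e$ is preceded on $Q$ by some edge $g$. Note that $\mathcal W$ gives a linkage of $I$ in $H/ge$.
\begin{itemize}[leftmargin=2em]
\item If $g\notin R$, then $H/\{R,ge\}$ is unhindered by Lemma~\ref{lem: count}(b). Passing to $H/ge$ keeps $R$ and shortens $\mathcal W_R$.
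\item If $R=R_1gR_2$, then $H/\{R_1ge,R_2\}$ is isomorphic to $H/R$. So $H/R_1ge$ is unhindered by Lemma~\ref{lem: count}(a). In $H/ge$, the trail corresponding to $R_1ge$ is shorter than $R$.
\end{itemize}
Both cases contradict minimality, which proves the claim.

The last edges of $\mathcal W\setminus\mathcal W_R$ are linkable in $H/R$, and $I$ is obtained from them by adding finitely many coloops. So $I$ is linkable in $H/R$. Let $P$ be the trail of $G$ corresponding to $R$. Then $I$ is linkable in $G/P$, and $G/P$ is unhindered by Lemma~\ref{lem: count}(a).
\end{proof}

\section{Proof of Theorem~\ref{thm: main}}\label{sec: main}

The core of the proof is the following countable statement.

\begin{lemma}\label{lem: countable}
Let $Z$ be an $F$-quasi-flame in a countable rooted digraph, and let $C\subseteq Z$ have finite in-degrees. Then there is a flame $L$ with $F\cup C\subseteq L\subseteq Z$ that is an $F$-quasi-flame and is large in $Z$.
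\end{lemma}

\begin{proof}
We start with $G:=Z$ and carry out at most $\omega$ steps. Each step deletes finitely many edges from $G$ and adds finitely many edges to $C$. At any time finitely many vertices are \emph{active}. An active vertex $v$ has a fixed set $X_v\ni v$, and $\Gamma_v$ denotes the web obtained from the current $G$ by contracting $V\setminus X_v$ to $r$ and deleting the outgoing edges of $v$. We maintain the following conditions, in which $v$ ranges over the active vertices.
\begin{enumerate}[label=(\arabic*)]
\item $G$ is an $F$-quasi-flame containing $C$.
\item $\mathcal F_v$ is a filling of $X_v$ in $G$, and $\mathcal A_v$ is a finite linkage to $v$ in $\Gamma_v$. The trails of $\mathcal A_v$, and the trails of $\mathcal F_v$ ending with their first edges, are \emph{fixed}: they lie in $C$ and are never changed.
\item $\Gamma_v/\mathcal A_v$ is unhindered, and $\delta_F(v)$ is extendable in it.
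\end{enumerate}
There are three kinds of tasks, countably many in all. We perform each of them once, activating every vertex before its other tasks.

\smallskip
\emph{Activating $v\neq r$.} Let $X_v$ be the smallest fillable set of $G$ containing $v$, choose a filling $\mathcal F_v$, and put $\mathcal A_v:=\emptyset$. Every fillable set of $\Gamma_v$ is fillable in $G$, so $X_v$ is the only one containing $v$. Hence $\Gamma_v$ is unhindered. The rest of (3) follows from (1).

\smallskip
\emph{Securing a finite set $J\subseteq\delta_Z(v)$.} If $J\subseteq G$, take an $F$-linkage of $\delta_F(v)\cup J$ in $G$, and add its edges outside $F$ to $C$.

\smallskip
\emph{Covering an edge $f$ for a vertex $u$.} We act only if $f\in\delta_G(u)\cup\delta_G(X_u)$ and $f$ is not yet on $\mathcal A_u$. Choose a finite $K\subseteq\delta_G(u)$ that contains the edges of $C+f$ entering $u$ and, for each active $v\neq u$,
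\begin{itemize}[leftmargin=2em]
\item the edges of $\mathcal F_v$ entering $u$, if there are only finitely many;
\item the sets given by Lemmas~\ref{lem: keep extendable} and~\ref{lem: keep unhindered} for the web $\Gamma_v/\mathcal A_v$, the set $\delta_F(v)$ and the vertex $w=u$, if $u\in X_v$.
\end{itemize}
The set $I:=\delta_F(u)\cup K$ is extendable in $\Gamma_u/\mathcal A_u$. Apply Lemma~\ref{lem: select} to this web, $I$ and $f$ to obtain a trail $P$. Then apply Corollary~\ref{cor: loss} to obtain a finite set $S\subseteq\delta_G(u)\setminus I$. Add $P$ to $\mathcal A_u$, and add the edges of $P$ and of the corresponding trail of $\mathcal F_u$ to $C$. Finally, delete the edges of $S$ from $G$ one at a time.

We check the conditions. When $g\in S$ is about to be deleted, it is not a coloop of $\Gamma_u/\mathcal A_u$. In particular, $g$ is not on $\mathcal A_u$ and its tail lies in $X_u$, so (2) is preserved for $u$. Suppose that $g$ enters a fillable set $Y$ of $G$. Then $Y\cap X_u$ is fillable in $G$, hence in $\Gamma_u$, and hence in $\Gamma_u/\mathcal A_u$ by Lemma~\ref{lem: count}(a). This makes $g$ a coloop, a contradiction. Therefore Lemma~\ref{lem: harmless} shows that deleting $g$ preserves (1). Condition (3) holds for $u$ by Lemma~\ref{lem: count}(b) and the choice of $S$.

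Let $v\neq u$ be active. Condition (3) is preserved by the choice of $K$ if $u\in X_v$, and $\Gamma_v$ is unchanged otherwise. The fixed trails avoid $S$. If $\mathcal F_v$ meets $S$, then it has infinitely many edges entering $u$. In this case we restore (2) by dropping the trails ending in $S$ if $u\in X_v$, and by shifting at $u$, leaving the fixed trails unchanged, if $u\notin X_v$.

\smallskip
Let $L$ be the set of edges that are never deleted. The securing tasks make $L$ an $F$-quasi-flame. For each $v\ne r$, the trails ever put into $\mathcal A_v$ are edge-disjoint, lie in $L$, and cover both $\delta_L(X_v)$ and $\delta_L(v)$. Thus $X_v$ is $v$-linked in $L$. Preceded by the fixed trails of $\mathcal F_v$, they form a linkage of $\delta_L(v)$, so $L$ is a flame. Every deleted edge entering $v$ has its tail in $X_v$, so $L$ is large in $Z$ by Lemma~\ref{lem: JT}.
\end{proof}

To pass to digraphs of arbitrary size we use countable elementary submodels of a sufficiently large $H(\chi)$; see \cite{Soukup}. Recall that a countable element of such a model is also a subset of it.

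\begin{lemma}\label{lem: block}
Let $D$ and $F$ be as in Theorem~\ref{thm: main}. Every countable subset of $V-r$ is contained in a countable $U\subseteq V-r$ for which there is a flame $F'\supseteq F$ with the following properties: $F'$ is large at every vertex of $U$, the edges of $F'\setminus F$ have their heads in $U$, and $F'$ has a construction from $F$ of order type at most $\omega$.
\end{lemma}

\begin{proof}
Let $Z\subseteq E$ be a maximal $F$-quasi-flame. For each $v\neq r$, choose a countable elementary submodel $M_v$ containing $D$, $r$, $Z$ and $v$. Let $Y_v$ consist of $v$ and the vertices that have a path to $v$ in $Z$ with no edge and no internal vertex in $M_v$. Every edge of $Z$ entering $Y_v$ has its head in $M_v$.

Let $h\in(Y_v\cap M_v)-v$. In $M_v$, choose a maximal family of $hv$-paths in $Z$ that pairwise share no edge and no internal vertex. It is uncountable, since otherwise it would be a subset of $M_v$ and could be enlarged. In particular, $r\notin Y_v$. Let $\mathcal D_{h,v}$ be a countably infinite subfamily whose edges and internal vertices avoid $M_v$. Its paths lie inside $Y_v$.

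Take a countable elementary submodel $M$ that contains $D$, $r$, $F$, $Z$, the given vertices, and the assignments $v\mapsto M_v\cap(V\cup E)$ and $(h,v)\mapsto\mathcal D_{h,v}$. Put $U:=(V\cap M)-r$. Since $\lambda_D(r,v)\le\aleph_0$, every linkage to a vertex $v$ is countable. It follows that $\delta_F(v)\subseteq M$ for $v\in U$, that $F\cap M$ is a flame, and that $Z\cap M$ is an $(F\cap M)$-quasi-flame.

By choosing paths one at a time, shrink the countably many families $\mathcal D_{h,v}$ with $v\in U$, keeping them infinite, so that no vertex is internal to two of the chosen paths. Let $C$ consist of the edges of these paths other than their last edges. Apply Lemma~\ref{lem: countable} to $Z\cap M$, $F\cap M$ and $C$, on the vertex set $U+r$, to obtain $L_0$. Put $F':=F\cup L_0$.

Since $L_0$ is an $(F\cap M)$-quasi-flame, Lemma~\ref{lem: add} applies inside $L_0$ to every flame that exceeds $F\cap M$ by finitely many edges, and to every further edge. Applying it repeatedly gives a construction of $L_0$ from $F\cap M$ of order type at most $\omega$. Vertices outside $U$ receive no new edges, so this is also a construction of $F'$ from $F$.

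It remains to prove largeness. Obtain $Z'$ from $Z$ by deleting the edges outside $L_0$ whose heads are in $U$. For $v\in U$, let $B\subseteq U$ be the largest $v$-linked set in $L_0$. A deleted edge entering $v$ has its tail in $B$ if the edge is in $M$, and in $Y_v$ otherwise.

We claim that $B\cup Y_v$ is $v$-linked in $Z'$. Only countably many edges of $Z'$ enter this set, and each has its head in $B$ or in $Y_v\cap M_v$. Continue those with head $h\notin B$ along distinct paths of $\mathcal D_{h,v}$ until they enter $B$. These segments lie in $L_0$, because a missing last edge has its tail in $B$. They are edge-disjoint and lie inside $Y_v$. As $B$ is $v$-linked, the claim follows.

Hence $Z'$ is large in $Z$ by Lemma~\ref{lem: JT}, and large in $D$ by Lemma~\ref{lem: transitive}. Every path of $Z'$ that ends in $U$ lies in $L_0$. So $F'$ is large at every vertex of $U$.
\end{proof}

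We can now finish the proof of Theorem~\ref{thm: main}. If $V$ is countable, one application of Lemma~\ref{lem: block} suffices. Otherwise write $V-r=\{v_\alpha:\alpha<\kappa\}$ with $\kappa=|V|$, and put $D_0:=D$ and $F_0:=F$.

Given a flame $F_\alpha$ in $D_\alpha$, apply Lemma~\ref{lem: block} to obtain $U_\alpha\ni v_\alpha$ and $F_{\alpha+1}$. Form $D_{\alpha+1}$ by deleting the edges outside $F_{\alpha+1}$ whose heads are in $U_\alpha$. At limit ordinals, take the union of the flames and the intersection of the digraphs. Each vertex receives new ingoing edges in at most one step, so these unions are flames. Put $L:=F_\kappa$. Concatenating the constructions gives a construction of $L$ from $F$ whose proper initial segments have size less than $\kappa$.

Let $v\neq r$, and let $\alpha$ be least with $v\in U_\alpha$. Then $\delta_{D_\alpha}(v)=\delta_D(v)$. Take paths in $F_{\alpha+1}$, and a separating set of edges on them, that witness largeness at $v$ in $D_\alpha$. Let $X$ be the set of vertices that these edges separate from $r$ in $D_\alpha$. Since $F_{\alpha+1}\subseteq L\subseteq D_\alpha$, the set $X$ is $v$-linked in $L$ and contains the tails of all edges in $\delta_D(v)\setminus L$. By Lemma~\ref{lem: JT}, $L$ is large in $D$. \qed

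\section{Proof of Theorem~\ref{thm: target}}\label{sec: target}

For the first assertion we adapt the closure argument of \cite[Section 4]{JJ}. For each $v\neq r$, fix a linkage $\{P_f:f\in\delta_L(v)\}$ in $L$, where $P_f$ ends with $f$. Call a set $F'$ with $F\subseteq F'\subseteq L$ \emph{closed} if, for every $v$, either $\delta_{F'}(v)=\delta_F(v)$ or $P_f\subseteq F'$ for all $f\in\delta_{F'}(v)$. The set $F$ is closed, closed sets are flames, and the union of a chain of closed sets is closed.

Suppose that a flame $F''\subseteq L$ exceeds a closed set by finitely many edges, and let $e\in L\setminus F''$ have head $v$. Since $\delta_F(v)$ is finite, only finitely many of the trails $P_f$ with $f\in\delta_{F''}(v)+e$ are not contained in $F''$. By Lemma~\ref{lem: add}, we can reach $e$ from $F''$ in finitely many single-edge steps. If $L\setminus F$ is countable, repeating this finishes the proof.

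Otherwise, start from a closed set and add a prescribed edge in this way. Whenever an edge $e$ with head $v$ is added, put the finitely many edges of the trails $P_f$ with $f\in\delta_F(v)+e$ into a queue, and add them in turn. After at most $\omega$ steps we reach a closed set again. Repeat this along an enumeration of $L\setminus F$ of type $|L\setminus F|$, taking unions at limits. Every proper initial segment of the resulting construction has size less than $|L\setminus F|$, as required.

For the second assertion, take the vertices $r$ and $a_n,m_n,p_n,b_n$ for $n<\omega$. Let $F$ consist of the edges
\[
ra_n,\quad a_nm_n,\quad m_np_n,\quad b_{n+1}m_n\quad(n<\omega)
\qquad\text{and}\qquad p_jb_n\quad(n\le j<\omega),
\]
and let $L:=F\cup\{a_nb_n:n<\omega\}$. Indices never increase along an edge, and the edges that keep the index follow the order $a,m,p,b$. So $L$ is acyclic.

Both sets are flames. This is clear at $a_n$ and $p_n$. At $m_n$, use the paths $ra_nm_n$ and $ra_{n+1}m_{n+1}p_{n+1}b_{n+1}m_n$. At $b_n$, use the paths $ra_jm_jp_jb_n$ with $j\geq n$ for $F$, and use $ra_nb_n$ together with the paths $ra_{j+1}b_{j+1}m_jp_jb_n$ with $j\geq n$ for $L$.

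Suppose that the ingoing edges of $b_n$ in $F+a_nb_n$ are covered by edge-disjoint $rb_n$-paths. For $j\geq n$, the only edge entering $p_j$ is used by the path ending with $p_jb_n$. Hence none of the paths visits $b_{n+1}$. The path ending with $p_nb_n$ must therefore start with $ra_n$. So must the path ending with $a_nb_n$, a contradiction. \qed

\begin{thebibliography}{99}
\bibitem{Aharoni} R.~Aharoni, \emph{Menger's theorem for countable graphs}, J. Combin. Theory Ser. B \textbf{43} (1987), 303--313.
\bibitem{AB} R.~Aharoni and E.~Berger, \emph{Menger's theorem for infinite graphs}, Invent. Math. \textbf{176} (2009), 1--62.
\bibitem{EGJ} J.~Erde, J.~P.~Gollin and A.~Jo\'o, \emph{Enlarging vertex-flames in countable digraphs}, J. Combin. Theory Ser. B \textbf{151} (2021), 263--281.
\bibitem{GJ} F.~Gut and A.~Jo\'o, \emph{Large vertex-flames in uncountable digraphs}, arXiv:2107.12935.
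\bibitem{JJ} Zs.~Jank\'o and A.~Jo\'o, \emph{Well-order a flame}, arXiv:2602.01184.
\bibitem{JooVertex} A.~Jo\'o, \emph{Vertex-flames in countable rooted digraphs preserving an Erd\H{o}s--Menger separation for each vertex}, Combinatorica \textbf{39} (2019), 1317--1333.
\bibitem{JooGreedoid} A.~Jo\'o, \emph{Greedoids from flames}, J. Graph Theory \textbf{98} (2021), 49--56.
\bibitem{JT} A.~Jo\'o and Q.~Tao, \emph{Large flames in rooted acyclic digraphs without backward-infinite paths}, arXiv:2511.22140.
\bibitem{Lov} L.~Lov\'asz, \emph{Connectivity in digraphs}, J. Combin. Theory Ser. B \textbf{15} (1973), 174--177.
\bibitem{Soukup} L.~Soukup, \emph{Elementary submodels in infinite combinatorics}, Discrete Math. \textbf{311} (2011), 1585--1598.
\end{thebibliography}

\end{document}
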